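\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\MS}{M_{S_0}}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}

\title{Locating the invariant manifolds of nonlinear Hamiltonian systems with the extrema of the action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the extrema of the Lagrangian descriptor based on Maupertuis' action near invariant manifolds of nonlinear mechanical systems with any number of degrees of freedom. Near a nondegenerate saddle of any index, we prove that the descriptor has a unique local minimum on each transversal set of initial conditions. This minimum converges exponentially to the normally hyperbolic invariant manifold, or to its stable manifold, and we compute its leading displacement from the cubic terms of the potential. At any energy, the descriptor can be critical on a hyperbolic periodic orbit for all large times only if the orbit is a straight segment. For brake orbits, stopping the integration at a turning point gives convergence at twice the Floquet rate. Finally, we disprove both parts of the rule that assigns minima to hyperbolic orbits and maxima to inverse hyperbolic orbits. An ordinary hyperbolic orbit can be a strict maximum for all large times, and an inverse hyperbolic orbit never is.
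\end{abstract}

Transport in a Hamiltonian system is organised by unstable periodic orbits, by normally hyperbolic invariant manifolds (NHIMs), and by their stable and unstable manifolds. These objects are hard to compute when there are many degrees of freedom (DoF). They are therefore often read from the valleys and ridges of a scalar field on the initial conditions, and one needs to know how closely such features follow them.

Lagrangian descriptors are fields of this kind, obtained by integrating a positive function along trajectories \cite{Madrid,Mancho}. They have been justified for explicitly solvable models \cite{Lopesino}, including the quadratic normal form of a saddle \cite{Naik1}. In coupled systems they have been tested numerically \cite{Naik2}, or designed from a periodic orbit that is already known \cite{Krajnak}. Examples of failure are given in \cite{Ruiz}. For a different indicator, a displacement between the extremum and the manifold has recently been observed in \cite{Wiggins26}.

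The descriptor $\MS$ based on Maupertuis' action appears in \cite{GW,GAK}, and a related action descriptor is analysed for linear models in \cite{GGW}. Gonzalez Montoya, Agaoglou and Katsanikas \cite{GAK} show that its minimum converges to the stable manifold for a quadratic index one saddle. They invoke Moser's normal form to pass to nonlinear saddles. However, the normalising transformation does not preserve the kinetic energy, which is the integrand of $\MS$, so this step is not a proof. They also propose that $\MS$ is minimal on hyperbolic periodic orbits and their invariant manifolds, and maximal on inverse hyperbolic ones. We know of no proof of these statements for coupled systems. Here we prove a quantitative version of the statement about saddles, and we replace the rule for periodic orbits by a correct criterion.

In Section \ref{s:local} we derive a local model for $\MS$ near an invariant set with hyperbolic directions. In Section \ref{s:saddle} we apply it to saddles of any index and obtain the minimum, its rate of convergence and its displacement (Theorem \ref{t:saddle}). In Section \ref{s:periodic} we treat hyperbolic periodic orbits at arbitrary energy (Theorems \ref{t:brake}--\ref{t:example}). Section \ref{s:conclusions} contains the conclusions. No numerical computation is used.

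\section{The action descriptor near an invariant set}
\label{s:local}

Let us consider
\[
H(z)=\tfrac12|p|^2+V(q),\qquad z=(q,p)\in\mathbb R^{2n},\quad n\ge2,
\]
with $V$ smooth. Constant masses can be removed by a linear rescaling. We write $X$ for the vector field, $\phi_t$ for the flow, and $R(q,p)=(q,-p)$, so that $\phi_{-t}=R\phi_tR$. The descriptor is
\[
\MS(z,\tau)=\int_{I_\tau}|p(t)|^2\,dt,\qquad I_\tau=[0,\tau]\quad\text{or}\quad I_\tau=[-\tau,\tau].
\]
For a solution $(\xi,\eta)$ of the variational equation, $dH(\xi,\eta)=p\cdot\eta+\nabla V\cdot\xi$ is constant, and
\begin{equation}\label{e:pxi}
\frac{d}{dt}(p\cdot\xi)=p\cdot\eta-\nabla V\cdot\xi=2p\cdot\eta-dH(\xi,\eta).
\end{equation}
Integration gives the classical first variation formula
\begin{equation}\label{e:first}
d\MS(\xi,\eta)=\big[\,p\cdot\xi\,\big]_{\partial I_\tau}+|I_\tau|\,dH(\xi,\eta).
\end{equation}

Let $\NN$ be a compact set invariant under $\phi_t$ and $R$. We assume that it carries a continuous invariant splitting $\mathbb R^{2n}=E^u\oplus E^c\oplus E^s$, with $\dim E^u=\dim E^s=k\ge1$, whose projections satisfy
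\begin{equation}\label{e:rates}
\|D\phi_{-t}\Pi^u\|,\ \|D\phi_t\Pi^s\|\le Ke^{-\mu t},\qquad
\|D\phi_{\pm t}\Pi^c\|\le Ke^{\nu t}\qquad(t\ge0),
\end{equation}
where $0\le\nu<\mu$. The rates determine the splitting, so $R$ exchanges $E^u$ and $E^s$. The form $dH$ and the symplectic form
\[
\Omega\big((\xi,\eta),(\xi',\eta')\big)=\eta\cdot\xi'-\xi\cdot\eta'
\]
are conserved by the linearised flow. Letting $t\to-\infty$, we obtain $dH(E^u)=0$ and $\Omega(E^u,E^u\oplus E^c)=0$. Hence $\Omega$ pairs $E^u$ and $E^s$ nondegenerately.

Fix $\bar z\in\NN$ and write $\bar z(t)=\phi_t\bar z$. We use two kinds of sets $N$ of initial conditions. Each has a base point $z_*$, with trajectory $z_*(t)$.
\begin{itemize}
\item A \emph{slice} is a smooth $k$-dimensional disc through a point $z_*$ with $|z_*(t)-\bar z(t)|\to0$ as $t\to\infty$, such that $D\phi_t(T_{z_*}N)$ approaches $E^u_{\bar z(t)}$. On a slice we take $I_\tau=[0,\tau]$.
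\item A \emph{section} is a smooth $2k$-dimensional disc through $z_*=\bar z$, transversal to $E^c_{\bar z}$. On a section we take $I_\tau=[-\tau,\tau]$.
\end{itemize}
For a NHIM or a hyperbolic periodic orbit, every $k$-disc in the energy surface that is transversal to the stable manifold is a slice, by the linear inclination lemma. It may lie anywhere along the global stable manifold. Every $2k$-disc in the energy surface that is transversal to the NHIM or the orbit is a section. Statements about unstable manifolds follow by applying $R$.

Fix $\beta\in(\nu,\mu)$. Constants $C$ depend only on $K,\mu,\nu,\beta$ and on $V$ near $\NN$. Constants $C_N$ may also depend on $N$. The symbol $o(1)$ refers to $\tau\to\infty$ with $N$ fixed. Terms in braces in the formulas below are present only for sections.

\paragraph{Terminal coordinates.}
We parametrise $N$ by the final deviation of its trajectories, using the standard method of Perron and Shilnikov (see \cite{Deng}). We give the estimates because we need constants that do not depend on $N$. The deviation $\zeta(t)=\phi_tz-z_*(t)$ satisfies
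\[
\dot\zeta=DX(\bar z(t))\,\zeta+F(t,\zeta),\qquad F(t,0)=0,\qquad D_\zeta F(t,0)=B(t),
\]
where $B(t)=DX(z_*(t))-DX(\bar z(t))$. The higher derivatives of $F$ are those of $X$. Let $\Psi(t,s)$ be the propagator of the variational equation along $\bar z(t)$.

Put $\Pi^0=\Pi^c+\Pi^s$ for a slice and $\Pi^0=\Pi^c$ for a section. A section is locally a graph $z_*+v+\psi(v)$, with $v\in\ker\Pi^0$, $\psi(v)\in\operatorname{ran}\Pi^0$ and $\psi(0)=0$. Let $L$ be the Lipschitz constant of $\psi$. In this case $B=0$ and we set $t_1=0$. A slice is first transported by the flow for a large time $t_1$, and the clock is reset. It is then locally such a graph, with $L\le1$ and with $\sup_{t\ge0}|B(t)|$ as small as we wish. In both cases we may assume $(1+L)\sup|B|\le\epsilon_1$, with $\epsilon_1$ to be chosen.

The terminal data are $a=a^+=\Pi^u\zeta(\tau)$ for a slice. For a section they are $a=(a^+,a^-)$, with $a^-=\Pi^s\zeta(-\tau)$. Define
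\begin{align*}
\LL a(t)&=\Psi(t,\tau)a^++\big\{\Psi(t,-\tau)a^-\big\},\\
\GG f(t)&=\int_0^t\Psi(t,s)\Pi^0f(s)\,ds-\int_t^\tau\Psi(t,s)\Pi^uf(s)\,ds+\Big\{\int_{-\tau}^t\Psi(t,s)\Pi^sf(s)\,ds\Big\}.
\end{align*}
By variation of constants, $\zeta$ starts on the graph and has terminal data $a$ if and only if
\begin{equation}\label{e:fixed}
\zeta=\TT(\zeta,a):=\chi+\Psi(\cdot,0)\,\psi(\chi(0)),\qquad \chi=\LL a+\GG F(\cdot,\zeta).
\end{equation}
We use the norm $\|\zeta\|=\sup_{t\in I_\tau}e^{\beta(\tau-|t|)}|\zeta(t)|$. From \eqref{e:rates} and $\nu<\beta<\mu$,
\begin{gather*}
\|\LL a\|\le C|a|,\qquad\|\GG f\|\le C\|f\|,\qquad\|\Psi(\cdot,0)\Pi^0v\|\le Ce^{\beta\tau}|v|,\\
e^{\beta\tau}|\LL a(0)|\le Ce^{-(\mu-\beta)\tau}|a|,\qquad
e^{\beta\tau}|\GG f(0)|\le C\int_{I_\tau}e^{-(\mu-\beta)|s|}\,e^{\beta(\tau-|s|)}|f(s)|\,ds .
\end{gather*}
Thus $\|\TT(0,a)\|\le C_0|a|$ for large $\tau$, with $C_0$ independent of $N$. Moreover, if $|\zeta(t)|$ and $|\tilde\zeta(t)|$ are at most $\rho(t)\le1$, then
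\begin{equation}\label{e:lip}
\|\TT(\zeta,a)-\TT(\tilde\zeta,a)\|\le C\Big(\epsilon_1+\sup\rho+L\int_{I_\tau}e^{-(\mu-\beta)|s|}\rho(s)\,ds\Big)\|\zeta-\tilde\zeta\| .
\end{equation}

On the ball $\|\zeta\|\le2C_0\delta$ we take $\rho(t)=2C_0\delta e^{-\beta(\tau-|t|)}$. The integral in \eqref{e:lip} is then $o(1)$, and $\chi(0)=O(e^{-\beta\tau})$ lies in the domain of $\psi$. Choose $\epsilon_1$ and $\delta$ small, independently of $N$. For $|a|\le\delta$ and large $\tau$, the map $\TT(\cdot,a)$ is a contraction of the ball with constant $1/2$. Its fixed point $\zeta(\cdot;a)$ is smooth in $a$ and vanishes at $a=0$.

The second and third derivatives of $\TT$ are bounded by $C+o(1)$. Indeed, the terms containing $D\psi$ are at most $CL\int_{I_\tau}e^{-(\mu-\beta)|s|}e^{-\beta(\tau-|s|)}ds$. Those containing higher derivatives of $\psi$ are at most $C_Ne^{-\beta\tau}$. Differentiating \eqref{e:fixed} therefore gives
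\begin{equation}\label{e:bounds}
\|\partial_a^j\zeta(\cdot;a)\|\le C,\qquad j=1,2,3 .
\end{equation}

Conversely, suppose that a point of the graph has $|\zeta(0)|\le\rho_0$ and $|\zeta(t)|\le r$ on $I_\tau$. Its terminal data satisfy $|a|\le2Kr$. By Gronwall's inequality we can take $\rho(t)=\min(r,\rho_0e^{C|t|})$ in \eqref{e:lip}, and the integral tends to zero with $\rho_0$, uniformly in $\tau$. Choose $r$ small independently of $N$, and then $\rho_0$ small depending on $N$. Comparison with $\tilde\zeta=0$ gives $\|\zeta\|\le\frac12\|\zeta\|+C_0|a|$. So $\zeta$ lies in the ball and equals $\zeta(\cdot;a)$.

We now restore the original clock. Let $\iota_\tau(a)\in N$ be the initial point with terminal data $a$. The map $\iota_\tau$ has a smooth left inverse, so it is a coordinate chart on $N$. By \eqref{e:bounds},
\begin{equation}\label{e:iota}
|\partial_a^j\iota_\tau|\le C_Ne^{-\beta\tau},\qquad j=1,2,3 .
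\end{equation}
Let $N'\subset N$ be the neighbourhood of $z_*$ given by $|\zeta(t_1)|\le\rho_0$. It does not depend on $\tau$. Define
\[
N_\tau(r)=\big\{z\in N':\ |\phi_tz-z_*(t)|\le r\ \text{ for all }t\in I_\tau\text{ with }|t|\ge t_1\big\}.
\]
We have shown that, for small $r$ and large $\tau$,
\begin{equation}\label{e:tube}
\iota_\tau\big(|a|\le r/C\big)\subset N_\tau(r)\subset\iota_\tau\big(|a|\le2Kr\big).
\end{equation}

\paragraph{The descriptor in terminal coordinates.}
For $|a|=1$, put $\zeta_1=\partial_a\zeta(\cdot;0)a$ and $\zeta_2=\partial_a^2\zeta(\cdot;0)(a,a)$. On a slice, $\|B\LL a\|\le C\sup_t|B(t)|e^{-(\mu-\beta)(\tau-t)}=o(1)$, and on a section $B=0$. The derivative of \eqref{e:fixed} then gives $\|\zeta_1-\LL a\|=o(1)$. In particular $\zeta_1(\tau)=a^++o(1)$. The second derivative gives
\[
\zeta_2(\tau)=\GG\big(B\zeta_2+D^2X(z_*)(\zeta_1,\zeta_1)\big)(\tau)+O\big(C_Ne^{-(\beta-\nu)\tau}\big).
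\]
The integrand at time $s\ge0$ is bounded by $Ce^{-(\beta-\nu)(\tau-s)}$, and negative times contribute $O(e^{-\mu\tau})$. By dominated convergence, $\zeta_2(\tau)=Y_{\bar z(\tau)}(a^+)+o(1)$, where
\begin{equation}\label{e:Y}
Y_z(a)=\int_{-\infty}^0(D\phi_s)^{-1}(\Pi^c+\Pi^s)\,D^2X(\phi_sz)(D\phi_sa,D\phi_sa)\,ds,\qquad |Y_z(a)|\le C|a|^2 .
\end{equation}
For $z=(q,p)\in\NN$ and $a=(\xi,\eta)\in E^u_z$, define a linear form and a quadratic form by
\begin{equation}\label{e:bh}
b_z(a)=p\cdot\xi,\qquad h_z(a)=\xi\cdot\eta+p\cdot Y^q_z(a),
\end{equation}
where $Y^q$ is the position component of $Y$. Put
\[
b_\tau(a)=b_{\bar z(\tau)}(a^+)+\big\{b_{R\bar z(-\tau)}(Ra^-)\big\},\qquad
h_\tau(a)=h_{\bar z(\tau)}(a^+)+\big\{h_{R\bar z(-\tau)}(Ra^-)\big\}.
\]
Let $G_\tau(a)=\MS(\iota_\tau(a),\tau)$. By \eqref{e:first} and \eqref{e:iota},
\begin{equation}\label{e:dG}
dG_\tau=p(\tau)\cdot\partial_aq(\tau)-\big\{p(-\tau)\cdot\partial_aq(-\tau)\big\}+O\big(C_N\tau e^{-\beta\tau}\big),
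\end{equation}
and the error has the same bound after two more derivatives. We insert \eqref{e:bounds} and the limits of $\zeta_1(\tau)$ and $\zeta_2(\tau)$, and treat the endpoint $-\tau$ by reversibility. This gives
\begin{equation}\label{e:model}
dG_\tau(0)=b_\tau+o(1),\qquad d^2G_\tau(0)=h_\tau+o(1),\qquad|d^2G_\tau|+|d^3G_\tau|\le C\quad\text{on }|a|\le\delta .
\end{equation}

Suppose that $h_\tau$, viewed as a symmetric operator, satisfies $\|h_\tau^{-1}\|\le m$. On a ball whose radius depends only on $m$ and $C$, we have $\|d^2G_\tau-h_\tau\|\le1/(2m)$ for large $\tau$. There the Hessian has the signature of $h_\tau$, and the map $a\mapsto a-h_\tau^{-1}dG_\tau(a)$ has Lipschitz constant $1/2$. If $dG_\tau(0)$ is small enough, this map has exactly one fixed point in the ball. Together with \eqref{e:tube}, this proves the following.

\begin{proposition}\label{p:model}
For each $m>0$ there is $r_m>0$, independent of $N$, with the following property. Let $0<r\le r_m$ and let $\tau$ be large, with $\|h_\tau^{-1}\|\le m$ and $|b_\tau|\le r/(Cm)$. Then $\MS|_N$ has exactly one critical point $z_\tau=\iota_\tau(a_\tau)$ in $N_\tau(r)$. It is nondegenerate and has the Morse index of $h_\tau$. If $h_\tau$ is definite, it is the strict minimum or maximum over $N_\tau(r)$. Moreover,
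\begin{gather*}
|a_\tau|\le2m\,|dG_\tau(0)|,\qquad |z_\tau-z_*|\le C_Ne^{-\beta\tau}|a_\tau|,\\
a_\tau=-h_\tau^{-1}b_\tau+O(m^3|b_\tau|^2)+o(1).
\end{gather*}
\end{proposition}

\section{Analysis of a nonlinear saddle using $\MS$}
\label{s:saddle}

Let $V$ have a nondegenerate saddle of index $k$ at the origin, with $1\le k\le n-1$. In orthonormal coordinates $q=(x,y)$,
\[
V=\frac12\sum_{i=1}^{n-k}\omega_i^2x_i^2-\frac12\sum_{l=1}^k\lambda_l^2y_l^2+O(|q|^3),\qquad\omega_i>0,\quad0<\lambda_1\le\dots\le\lambda_k .
\]
We impose no symmetry and no nonresonance condition.

We use the following standard facts \cite{Fenichel,WigginsBook,Coppel}. Fix $0<\varepsilon<\lambda_1/2$. For small $E_0$, the part $\NN$ of the centre manifold with $0\le H\le E_0$ is compact and invariant under $\phi_t$ and $R$. It satisfies \eqref{e:rates} with $\mu=\lambda_1-\varepsilon/2$ and $\nu=\varepsilon$. Its level $\NN_E$ at energy $E>0$ is a NHIM, a sphere of dimension $2(n-k)-1$ and size $O(E^{1/2})$. Every trajectory in $W^s(\NN_E)$ is asymptotic to a trajectory in $\NN_E$. On $\NN_E$, the space $E^u$ is within $O(E^{1/2})$ of the unstable space of the origin. We take $\beta=\lambda_1-\varepsilon$.

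We now compute $b_z$ and $h_z$ on $\NN_E$. Write $p_i=\dot x_i$ and
\[
c^l_{ij}=\frac{\partial^3V}{\partial y_l\,\partial x_i\,\partial x_j}(0),\qquad
D^l_{ij}=\big(\lambda_l^2+(\omega_i+\omega_j)^2\big)\big(\lambda_l^2+(\omega_i-\omega_j)^2\big).
\]

We start with the hyperbolic coordinates. Along a trajectory in $\NN_E$, the function $y_l$ is a bounded solution of $\ddot y_l-\lambda_l^2y_l=O(E)$. Hence $y_l$ and $\dot y_l$ are $O(E)$, and
\[
\ddot y_l-\lambda_l^2y_l=-\frac12\sum_{i,j}c^l_{ij}x_ix_j+O(E^{3/2}).
\]
If the motion of $x$ were exactly harmonic, the equation without remainder would be solved by
\[
\frac12\sum_{i,j}\frac{c^l_{ij}}{D^l_{ij}}\Big[(\lambda_l^2+\omega_i^2+\omega_j^2)x_ix_j+2p_ip_j\Big].
\]
This is checked by differentiating twice. Subtract this expression and its derivative along the harmonic motion from $(y_l,\dot y_l)$. The difference is a bounded solution of a hyperbolic linear system with forcing $O(E^{3/2})$, so it is $O(E^{3/2})$. In particular,
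\begin{equation}\label{e:py}
\dot y_l=\sum_{i,j}\frac{c^l_{ij}}{D^l_{ij}}(\lambda_l^2+\omega_i^2-\omega_j^2)\,p_ix_j+O(E^{3/2}).
\end{equation}

Next we consider the oscillating components of an unstable vector. Let $(\xi,\eta)(t)$ be a solution of the variational equation in $E^u$, and put $\alpha=\xi_y$, with $|\alpha(0)|=1$. For $t\le0$ the solution is $O(e^{\mu t})$, while $\xi_x$, $\eta_x$ and $\dot\alpha_l-\lambda_l\alpha_l$ are $O(E^{1/2}e^{\mu t})$. Therefore
\[
\ddot\xi_{x_i}+\omega_i^2\xi_{x_i}=-\sum_{j,l}c^l_{ij}x_j\alpha_l+O(Ee^{\mu t}).
\]
We claim that at $t=0$
\begin{equation}\label{e:xi}
\xi_{x_i}=-\sum_{j,l}\frac{c^l_{ij}}{D^l_{ij}}\Big[(\lambda_l^2+\omega_i^2-\omega_j^2)x_j-2\lambda_lp_j\Big]\alpha_l+O(E).
\end{equation}
Since $D^l_{ij}=(\lambda_l^2+\omega_i^2-\omega_j^2)^2+4\lambda_l^2\omega_j^2$, the displayed sum solves the equation without remainder when $x$ is harmonic and $\dot\alpha_l=\lambda_l\alpha_l$. Subtract it and its derivative along this linear motion from $(\xi_{x_i},\eta_{x_i})$. The difference solves a harmonic oscillator system with forcing $O(Ee^{\mu t})$ and tends to zero as $t\to-\infty$. Hence it is $O(E)$ at $t=0$, as claimed.

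We substitute \eqref{e:py} and \eqref{e:xi} in $b_z=\sum_ip_i\xi_{x_i}+\sum_l\dot y_l\alpha_l$. The terms in $p_ix_j$ cancel. Using $|p|=O(E^{1/2})$ in \eqref{e:bh} as well, we obtain
\begin{gather*}
b_z=2\sum_l\lambda_l\alpha_l\,\Delta_l(z)+O(E^{3/2}),\qquad h_z=\sum_l\lambda_l\alpha_l^2+O(E^{1/2}),\\
\text{where}\quad\Delta_l(z)=\sum_{i,j}\frac{c^l_{ij}}{D^l_{ij}}\,p_ip_j .
\end{gather*}
So $h_\tau$ is uniformly positive definite and $b_\tau=O(E)$. Proposition \ref{p:model} applies with $m$ and $r$ independent of $E$. It gives a minimum whose terminal data $a^+$ have $\alpha_l=-2\Delta_l+O(E^{3/2})+o(1)$. The final deviation of this trajectory is $\zeta(\tau)=a^++O(E^2)+o(1)$.

For $t\ge t_1$, with $t_1$ large, the minimising and reference trajectories both stay within $O(E^{1/2})$ of the origin. For small $E$, Gronwall's inequality then gives $|\zeta(\tau)|\le C_Ne^{(\lambda_k+\varepsilon)\tau}|z_\tau-z_*|$. We conclude as follows.

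\begin{theorem}\label{t:saddle}
For every $\varepsilon\in(0,\lambda_1/2)$ there are $r,E_1>0$ with the following property. Let $0<E\le E_1$. Let $N$ be a slice through a point $z_*\in W^s(\NN_E)$, or a section through a point $z_*\in\NN_E$. Then, for all large $\tau$:
\begin{enumerate}
\item[(a)] $\MS|_N$ has exactly one critical point $z_\tau$ in $N_\tau(r)$. It is nondegenerate and is the strict minimum over $N_\tau(r)$.
\item[(b)] $|z_\tau-z_*|\le C_Ne^{-(\lambda_1-\varepsilon)\tau}$.
\item[(c)] At time $\tau$, the trajectories of $z_\tau$ and $z_*$ satisfy
\[
y_l(\tau;z_\tau)-y_l(\tau;z_*)=-2\Delta_l(\bar z(\tau))+O(E^{3/2}),
\]
with a constant independent of $E$, $N$ and $\tau$.
\item[(d)] If $\max_l|\Delta_l(\bar z(\tau))|\ge CE^{3/2}$, then $|z_\tau-z_*|\ge C_N^{-1}e^{-(\lambda_k+\varepsilon)\tau}$.
\end{enumerate}
\end{theorem}

For small $E$, the set $N_\tau(r)$ contains all points of $N'$ whose trajectories stay within $r/2$ of the equilibrium for $t\in I_\tau$, $|t|\ge t_1$. Thus one can locate the manifold by minimising the action over the trajectories that have not left a fixed neighbourhood of the saddle. Since the minimum is nondegenerate, it varies smoothly with the slice. The minima of a family of slices form the valley seen in plots of $\MS$.

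With 2 DoF and $c=V_{xxy}(0)$, the displacement in (c) is
\[
-\frac{2c\,p_x^2}{\lambda^2(\lambda^2+4\omega^2)}+O(E^{3/2}).
\]
If $c\ne0$, the condition in (d) holds outside a fraction $O(E^{1/4})$ of each period. The exponent $\lambda$ in (b) is then optimal, and at those times the valley lies on one fixed side of the stable manifold. For example, the H\'enon--Heiles potential $\frac12(x^2+y^2)+x^2y-\frac13y^3$ has $\omega^2=3$, $\lambda=1$ and $c=2$ at the saddle $(0,1)$. The leading displacement is $-\frac4{13}p_x^2$, towards the well.

The displacement has a simple origin. A trajectory that leaves the NHIM gains kinetic energy in the unstable directions, and this gain is quadratic in its deviation. The cubic coupling also changes the kinetic energy by an amount linear in the deviation. The minimum lies where the two effects balance.

\section{Analysis of hyperbolic periodic orbits using $\MS$}
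\label{s:periodic}

Let $\Gamma$ be a periodic orbit of period $P$, at any energy, with no multiplier on the unit circle except the two trivial ones. With 2 DoF, it is called \emph{ordinary} hyperbolic if the nontrivial multipliers are positive, and \emph{inverse} hyperbolic if they are negative. Let $\lambda_\Gamma$ be the smallest positive Floquet exponent.

By Floquet theory, $\NN=\Gamma\cup R\Gamma$ satisfies \eqref{e:rates} with $k=n-1$, any $\mu<\lambda_\Gamma$ and any small $\nu>0$. Every $z_*\in W^s(\Gamma)$ satisfies $|z_*(t)-\bar z(t)|\le C_Ne^{-\mu t}$ for some $\bar z\in\Gamma$. We call a solution of the variational equation along $\Gamma$ \emph{unstable} if it lies in $E^u$.

\paragraph{Brake orbits.}
Suppose first that $p$ vanishes somewhere on $\Gamma$. By reversibility, $\Gamma$ moves back and forth along one arc, with two turning points $A_0$ and $A_1=\phi_{P/2}A_0$. At these points \eqref{e:bh} gives
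\[
b_{A_j}=0,\qquad h_{A_j}(a)=\xi\cdot\eta .
\]
The associated bilinear form on $E^u_{A_j}$ is $Q_j(a,a')=\frac12\Omega(a,Ra')$. It is nondegenerate, because $RE^u_{A_j}=E^s_{A_j}$. Let $i_j$ be its Morse index.

Put $J=D\phi_{P/2}(A_0)$. By reversibility, the monodromy matrix at $A_0$ is $\Phi=RJ^{-1}RJ$. Since $J$ is symplectic and $R$ is antisymplectic,
\begin{align}
2Q_0(\Phi a,a')&=\Omega(RJ^{-1}RJa,Ra')=-\Omega(RJa,Ja')\notag\\
&=2Q_1(Ja,Ja').\label{e:Q}
\end{align}
Taking determinants gives $(-1)^{i_0+i_1}=\operatorname{sign}\det(\Phi|_{E^u})$. If $Q_0$ is definite, \eqref{e:Q} shows that $\Phi|_{E^u}$ is self-adjoint with respect to it. Its eigenvalues are then real, and evaluating \eqref{e:Q} on an orthogonal eigenbasis shows that exactly $|i_0-i_1|$ of them are negative. The roles of $A_0$ and $A_1$ can be exchanged.

This linear algebra belongs to the known theory of symmetric orbits. The signs of $Q_j$ are a form of the $B$-signature of Frauenfelder and Moreno (see \cite{FKM}), and the sign relation for 2 DoF is proved in \cite{FM}. What we add is that these signs give the Morse index of the descriptor.

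At the times when $\bar z(\tau)=A_j$, the momentum of $z_*(\tau)$ is $O(C_Ne^{-\mu\tau})$. By \eqref{e:dG}, $|dG_\tau(0)|\le C_N\tau e^{-\beta\tau}$. Proposition \ref{p:model}, with $\beta$ close to $\lambda_\Gamma$, now gives the following.

\begin{theorem}\label{t:brake}
Let $\Gamma$ be a hyperbolic brake orbit and let $0<\lambda'<\lambda_\Gamma$. There is $r>0$ with the following property. For every slice $N$ and all large $\tau$ with $\bar z(\tau)=A_j$, the function $\MS|_N$ has exactly one critical point $z_\tau$ in $N_\tau(r)$. It is nondegenerate, has Morse index $i_j$, and satisfies
\[
|z_\tau-z_*|\le C_Ne^{-2\lambda'\tau}.
\]
The same holds, with index $2i_j$, for a section through a turning point. Moreover:
\begin{enumerate}
\item[(a)] $i_0+i_1$ has the parity of the number of multipliers below $-1$.
\item[(b)] If some multiplier is not real, $z_\tau$ is neither a minimum nor a maximum.
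\item[(c)] If $n=2$ and $\Gamma$ is inverse hyperbolic, $z_\tau$ alternates every half period between a strict minimum and a strict maximum.
\end{enumerate}
\end{theorem}

\paragraph{Orbits on which the linear term vanishes.}
We call $\Gamma$ \emph{straight} if its projection to configuration space is a line segment. We show that
\begin{equation}\label{e:straight}
b_z=0\ \text{ for all }z\in\Gamma\quad\Longleftrightarrow\quad\Gamma\text{ is straight}.
\end{equation}

Suppose that $b$ vanishes on $\Gamma$. Every unstable solution then has $p\cdot\xi\equiv0$. By \eqref{e:pxi} and $dH(\xi,\eta)=0$, it also has $\nabla V\cdot\xi\equiv0$. Assume that $p$ and $\nabla V$ are linearly independent on some time interval. On this interval $\xi(t)$ is confined to a space of dimension $n-2$, while $\dim E^u=n-1$. So for each $t$ in the interval there is a nonzero unstable solution whose position component vanishes at $t$.

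Choose such solutions $(\xi^j,\eta^j)$ at times $t_j\to t_0$, $t_j\ne t_0$, with $t_0$ in the interval. After normalising and passing to a subsequence, they converge to a nonzero unstable solution $(\xi,\eta)$ with $\xi(t_0)=0$. Since $\Omega$ vanishes on $E^u$, we have $\eta^j(t_j)\cdot\xi(t_j)=0$. Dividing by $t_j-t_0$ and passing to the limit gives $|\eta(t_0)|^2=0$, a contradiction.

Hence velocity and acceleration are always parallel, and the direction of motion is constant while $p\ne0$. A closed orbit with this property must stop somewhere. It is therefore a brake orbit, and its arc is straight.

Conversely, let $\Gamma$ be straight, with unit direction $e$. Then $p=v(t)e$ and $\nabla V=-\dot v(t)e$. For an unstable solution, $dH(\xi,\eta)=0$ says that $u=e\cdot\xi$ satisfies $v\dot u-\dot vu=0$. The zeros of $v$ are simple, so every $C^1$ solution of this equation is a constant multiple of $v$. Since $u\to0$ as $t\to-\infty$, we get $u=0$. This proves \eqref{e:straight}.

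For a straight orbit, $h$ is determined by a scalar equation. Let $\zeta_1=(\xi,\eta)$ be an unstable solution. By \eqref{e:Y} and \eqref{e:rates}, $Y_z(\zeta_1(0))$ is the value at time zero of a solution of
\[
\dot Y=DX\,Y+D^2X(\zeta_1,\zeta_1)
\]
that tends to zero as $t\to-\infty$. The second variation of the energy, $dH(Y)+d^2H(\zeta_1,\zeta_1)$, is constant along this solution, and so it is zero. For $w=e\cdot Y^q$ this reads
\begin{equation}\label{e:w}
v\dot w-\dot vw=-\big(|\eta|^2+\xi\cdot D^2V\,\xi\big),\qquad w(-\infty)=0 .
\end{equation}
As above, this problem has only one $C^1$ solution. The choice of time zero is therefore irrelevant, and at every time
\begin{equation}\label{e:h}
h_{\Gamma(t)}\big(\xi(t),\eta(t)\big)=\xi(t)\cdot\eta(t)+v(t)w(t).
\end{equation}

\paragraph{Extrema that stay on the manifold.}
Let $z_\tau$ be critical points of $\MS|_N$, defined for all large $\tau$. We call this family \emph{locked} if $\sup_{t\in I_\tau}|\phi_tz_\tau-z_*(t)|\to0$. This includes the case $z_\tau=z_*$, which is the one proposed in \cite{GAK}. By \eqref{e:bounds}--\eqref{e:tube}, a family is locked exactly when $z_\tau=\iota_\tau(a_\tau)$ with $a_\tau\to0$.

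Fix $z\in\Gamma$, and let $\tau\to\infty$ through the times with $\bar z(\tau)=z$. If $b_z\ne0$, then \eqref{e:model} gives $|dG_\tau(a)|\ge|b_z|/C$ on a fixed ball around $a=0$. So there are no critical points in $N_\tau(r)$ for small $r$. By \eqref{e:iota}, the gradient of $\MS|_N$ at $z_*$ is at least $C_N^{-1}|b_z|e^{\beta\tau}$.

A locked family therefore forces $b=0$ on $\Gamma$, so that $\Gamma$ is straight. If the family consists of local minima, \eqref{e:model} also forces $h_z\ge0$ for all $z\in\Gamma$. In that case the nondegenerate forms $Q_0$ and $Q_1$ are both positive definite, and \eqref{e:Q} shows that all multipliers are real and positive. The same argument applies to maxima. Conversely, if $b=0$ and $h$ is definite along $\Gamma$, Proposition \ref{p:model} gives a locked family of strict extrema. We have proved the following.

\begin{theorem}\label{t:class}
Let $\Gamma$ be a hyperbolic periodic orbit and let $N$ be a slice or a section.
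\begin{enumerate}
\item[(a)] If $\Gamma$ is not straight, there is no locked family of critical points. For each $z$ in the nonempty open set $\{z\in\Gamma:b_z\ne0\}$, the gradient of $\MS|_N$ at $z_*$ grows exponentially along the times with $\bar z(\tau)=z$.
\item[(b)] If $\Gamma$ is straight and the form \eqref{e:h} is positive definite along $\Gamma$, there is a locked family of strict minima. Conversely, a locked family of local minima requires $\Gamma$ to be straight and \eqref{e:h} to be positive semidefinite along $\Gamma$. The same holds for maxima, with the opposite sign.
\item[(c)] A locked family of local minima or of local maxima requires all multipliers to be real and positive. In particular, no inverse hyperbolic orbit has such a family.
\end{enumerate}
\end{theorem}

If $V$ is analytic, so is $p\cdot\xi$ as a function of time. The open set in (a) then omits only finitely many points of $\Gamma$. For a hyperbolic circular orbit of a planar central potential it omits none, by rotational symmetry. In that case $\MS$ has no critical point at all in $N_\tau(r)$, for small $r$ and all large $\tau$.

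The theorem also applies to the orbit $\Gamma_i$ of the caldera potential, which is found numerically in \cite{GAK} to be inverse hyperbolic. It lies on the symmetry axis, so it is straight. By symmetry it is a critical point of $\MS$ on the section used there, for every $\tau$. If it is indeed inverse hyperbolic, one of $Q_0,Q_1$ is positive. By \eqref{e:model}, the Hessian of $\MS$ at $\Gamma_i$ then has a positive direction once in every period of $\tau$, for large $\tau$, and at those times $\Gamma_i$ is not a local maximum. This is compatible with the plots in \cite{GAK}, which use a few values of $\tau$ and a finite resolution. The structure described here is exponentially narrow.

\paragraph{A maximum on an ordinary hyperbolic orbit.}
Finally, we construct a straight orbit with $h<0$ everywhere. Consider the Mathieu equation
\[
\ddot\xi+(1+\gamma\cos2t)\,\xi=0,\qquad\eta=\dot\xi,
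\]
with $\gamma>0$ small. By variation of constants, its propagator over $[0,\pi]$ is
\[
-\begin{pmatrix}1&0\\0&1\end{pmatrix}+\frac{\pi\gamma}{4}\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(\gamma^2).
\]
It has an eigenvalue $-\varrho<-1$ with eigenvector close to $(1,-1)$. The corresponding solution satisfies $\xi(t+\pi)=-\varrho\,\xi(t)$, and $\xi\eta<0$ at the multiples of $\pi$.

Let $g$ be smooth, even and $\pi$-periodic, with $0<g\le1$ and $g=1$ near $\pi\mathbb Z$. Put $v=-g\sin t$, and let $x(t)$ be a primitive of $v$. It is even, $2\pi$-periodic and strictly monotone on $[0,\pi]$. We can therefore define $U$ and $\kappa$ on its range by
\[
U(x(t))=-\tfrac12v(t)^2,\qquad\kappa(x(t))=1+\gamma\cos2t .
\]
Near the endpoints, $x=\cos t+\text{const}$, so $U$ and $\kappa$ are polynomials in $x$ there. They extend smoothly to $\mathbb R$. The potential
\[
V(x,y)=U(x)+\tfrac12\kappa(x)y^2
\]
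has the straight orbit $\Gamma$ given by $q=(x(t),0)$, with period $2\pi$. Its transversal variational equation is the Mathieu equation above. Its nontrivial multipliers are $\varrho^{\pm2}>0$, so it is ordinary hyperbolic.

Write $h(t)$ for \eqref{e:h}, and let $w_0,h_0$ be the functions obtained for $g=1$. The right side of \eqref{e:w} is $-f$, where $f=\eta^2+(1+\gamma\cos2t)\xi^2>0$ does not depend on $g$. Since \eqref{e:w} says that $(w/v)'=-f/v^2$, its solution is
\[
w=g\,w_0-v\,\sigma,\qquad\sigma(t)=\int_{-\infty}^tf(s)\,\frac{g(s)^{-2}-1}{\sin^2s}\,ds\ \ge0 .
\]
Hence
\begin{equation}\label{e:example}
h=(1-g^2)\,\xi\eta+g^2h_0-v^2\sigma .
\end{equation}
By uniqueness in \eqref{e:w}, $h(t+\pi)=\varrho^2h(t)$. It is enough to make $h$ negative on $[0,\pi]$.

At $t=0$ and $t=\pi$ we have $h_0=\xi\eta<0$. Choose $d>0$ so that both $h_0$ and $\xi\eta$ are negative on $[0,d]\cup[\pi-d,\pi]$. By \eqref{e:example}, $h<0$ on these intervals for every $g$. Now let $g$ differ from $1$ only where the distance from $t$ to $\pi\mathbb Z$ is between $d/3$ and $2d/3$. On $[d,\pi-d]$ we then have
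\[
h\le h_0-\sigma(d)\sin^2d .
\]
Taking $g$ small on a fixed subinterval of $(d/3,2d/3)$ makes $\sigma(d)$ as large as we wish. Thus $h<0$ everywhere, and Theorem \ref{t:class}(b) gives locked maxima.

On a section $x=\text{const}$ of the energy surface, away from the turning points, $\MS$ is even in $(y,p_y)$. The unique critical point in Proposition \ref{p:model} is therefore the point of $\Gamma$ itself.

\begin{theorem}\label{t:example}
There is a smooth potential on $\mathbb R^2$ with an ordinary hyperbolic periodic orbit $\Gamma$ that has the following properties. On every slice, $\MS$ has a locked family of strict maxima. On the sections just described, $\MS$ has a strict local maximum exactly on $\Gamma$ for all large $\tau$.
\end{theorem}

The example can be understood through conservation of energy. A nearby trajectory takes its transversal energy $f/2$ from the motion along the segment. It is then delayed strongly where that motion is slow. This delay is the term $-v^2\sigma$, and it lowers the action accumulated up to a fixed time. An argument that looks only at the transversal shape of the potential misses this effect.

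\section{Conclusions and remarks}
\label{s:conclusions}

Near an invariant set with hyperbolic directions, the action descriptor is governed by the two forms $b$ and $h$ in \eqref{e:bh}, evaluated where the trajectory ends. Near a saddle, $b$ is small and $h$ is positive. The minimum of the action therefore locates the NHIM and its stable and unstable manifolds with exponential accuracy, for every index and every number of DoF. The cubic couplings determine the leading error.

At a general hyperbolic periodic orbit, the extremum stays on the manifold only if the orbit is straight. Its type is then decided by the sign of \eqref{e:h}. It can be a minimum or a maximum when the multipliers are positive, and it cannot keep one type when a multiplier is negative. For every hyperbolic brake orbit, straight or not, ending the integration at a turning point gives a nondegenerate critical point that converges at twice the Floquet rate.

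These results concern a fixed integration time and trajectories that stay near the reference trajectory. Trajectories that have left this neighbourhood, or that are stopped at a boundary, can create further valleys, ridges and jumps, which we have not classified. The semidefinite case of Theorem \ref{t:class}(b) also remains open.

\end{document}
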